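# A short proof of the Lototsky–Rozovskii theorem on Skorokhod evolution equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lototsky and Rozovskii proved that linear evolution equations with multiplicative Gaussian noise, understood in the Skorokhod sense, are well posed in weighted chaos spaces, even when the noise operator has the same order as the drift. We show that one application of the Cauchy–Schwarz inequality makes the noise term a strict contraction on these same spaces. The theorem then follows from a geometric series. The proof also removes a summability hypothesis and gives a sharp condition on the weights.

## 1. Known results and what is new

Consider the equation

$$
u(t)=u^0+\int_0^t\big(A(s)u(s)+f(s)+\delta(M(s)u(s))\big)\,ds,\qquad 0\le t\le T, \tag{1}
$$

where $\delta$ is the Skorokhod integral. The main theorem of Lototsky and Rozovskii [1, Theorem 4.7] concerns data in a weighted chaos space $(\mathcal L)_{Q,-r}$. It assumes conditions (A) and (M) below, together with

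$$
\sum_\alpha \frac1{q^{2r\alpha}\,\alpha!}<\infty. \tag{2}
$$

It concludes that (1) has a unique solution in some space $(\mathcal L)_{Q^\circ,r^\circ}$ with $r^\circ<0$, and that the solution depends boundedly on the data.

The proof in [1] is the simplest previous proof that I know of. It has four parts:

1. Analytic functions of infinitely many variables are used to reduce (1) to a triangular system for the chaos coefficients.
2. For deterministic data, the coefficients are written as iterated integrals and estimated individually.
3. The estimates are summed using two cited results on multi-indices.
4. Random data are treated by a shift identity and a second summation, which uses (2).

The triangular system is also the basis of [2], and of the work of Levajković, Pilipović, Seleši and Žigić [4] on semigroup generators with bounded Wick perturbations. Våge [3] treats Wick-type PDEs by variational methods. Both [3] and [4] use bounds for Wick multiplication on Kondratiev spaces. In our normalization, those spaces have $\alpha!$ in their norms where the spaces of [1] have $|\alpha|!$. Transferring such bounds therefore requires a further comparison of norms and a change of weights.

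**What is new.** The proof below works directly in the spaces of [1]. It needs none of the four parts above and no comparison with Kondratiev spaces. Deterministic and random data are treated together. It also proves more:

- Hypothesis (2) is unnecessary.
- The constant in the estimate depends only on the deterministic equation.
- Under an explicit condition on the weights, the solution has the same weights as the data. The threshold in this condition is sharp.

**Credit for ideas.** Treating Wick multiplication as a bounded operator on a weighted space is the idea of [3]. Our key inequality is a weighted form of the standard bound for creation operators on Fock space. Equivalently, it expresses the fact that the coordinate multipliers on the Drury–Arveson space form a row contraction [5, 6]. That space appears in white noise analysis in [7]. For deterministic data, sufficiency of our threshold also follows from the coefficient bound in [1] and the multinomial theorem. No result from these papers is used in the proofs.

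## 2. Setting and statements

### Operators

Let $(V,H,V')$ be a normal triple of Hilbert spaces, and put
$$
\mathcal V=L_2(0,T;V),\qquad \mathcal V'=L_2(0,T;V').
$$
Let $\dot W$ be Gaussian white noise on a real separable Hilbert space $\mathcal U$ with orthonormal basis $(\mathfrak u_k)$. We write $h=\sum h_k\mathfrak u_k$ for $h\in\mathcal U$.

For each $t$, the linear operators $A(t):V\to V'$ and $M(t):V\to V'\otimes\mathcal U$ are bounded. Write $M(t)v=\sum_k M_k(t)v\otimes\mathfrak u_k$. The assumptions of [1] are as follows.

**(A)** For all $U_0\in H$ and $F\in\mathcal V'$, the equation $U(t)=U_0+\int_0^t(AU+F)\,ds$ has a unique solution $U=S(U_0,F)$ in $\mathcal V$, and
$$
\|S(U_0,F)\|_{\mathcal V}\le C_A\big(\|U_0\|_H+\|F\|_{\mathcal V'}\big).
$$

**(M)** For each $k$, the operator $B_kv:=S(0,M_kv)$ is defined on $\mathcal V$, and $\|B_kv\|_{\mathcal V}\le C_k\|v\|_{\mathcal V}$.

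In [1], $S(0,F)$ is written as $\int_0^t\Phi_{t,s}F(s)\,ds$. That $B_k$ is defined means that $M_k$ maps $\mathcal V$ into $\mathcal V'$; see also Remark 2. This map has closed graph, as one sees by passing to almost everywhere convergent subsequences. Hence
$$
m_k:=\|M_k\|_{\mathcal V\to\mathcal V'}<\infty .
$$

### Spaces

The letters $\alpha,\beta$ denote finitely supported sequences of nonnegative integers, and $\varepsilon_k$ is the $k$th unit sequence. As usual, $|\alpha|=\sum\alpha_k$, $\alpha!=\prod\alpha_k!$ and $h^\alpha=\prod h_k^{\alpha_k}$. The Cameron–Martin basis is
$$
\xi_\alpha=\prod_k \frac{H_{\alpha_k}(\dot W(\mathfrak u_k))}{\sqrt{\alpha_k!}},
$$
where $H_n$ is the $n$th Hermite polynomial.

For a positive sequence $p=(p_k)$ and a Banach space $X$, let $\mathcal L_p(X)$ be the space of formal series $\eta=\sum\eta_\alpha\xi_\alpha$ with $\eta_\alpha\in X$ and

$$
\|\eta\|_p^2:=\sum_\alpha\frac{\|\eta_\alpha\|_X^2}{|\alpha|!\,p^{2\alpha}}<\infty .
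$$

This is a weighted $\ell_2$ space, so it is complete. Increasing $p$ decreases the norm.

A *weight sequence* is a sequence $Q=(q_k)$ with all $q_k\ge1$. The space $(\mathcal L)_{Q,s}(X)$ of [1] is $\mathcal L_p(X)$ with $p_k=q_k^{-s}$. Indeed, its squared norm is obtained from the squared $L_2$ norm by multiplying $\xi_\alpha$ by $q^{s\alpha}$ and dividing the contribution of the $n$th chaos by $n!$. We write its norm as $\|\cdot\|_{Q,s}$.

### Solutions

By the generating function of the Hermite polynomials, the stochastic exponential is $\mathcal E_h=\sum h^\alpha\xi_\alpha/\sqrt{\alpha!}$. Its pairing with $\eta\in\mathcal L_p(X)$ is

$$
\eta_h:=\sum_\alpha\frac{h^\alpha}{\sqrt{\alpha!}}\,\eta_\alpha,
\qquad
h\in D_p:=\Big\{h\in\mathcal U:\sum_k p_k^2h_k^2<1\Big\}.
$$

This series converges absolutely, by Cauchy–Schwarz and the multinomial theorem:

$$
\Big(\sum_\alpha\frac{|h^\alpha|}{\sqrt{\alpha!}}\|\eta_\alpha\|_X\Big)^2
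\le\|\eta\|_p^2\sum_\alpha\frac{|\alpha|!}{\alpha!}p^{2\alpha}h^{2\alpha}
=\|\eta\|_p^2\sum_{n\ge0}\Big(\sum_kp_k^2h_k^2\Big)^n<\infty. \tag{3}
$$

As in [1], equation (1) is understood by testing against $\mathcal E_h$. A *solution in* $\mathcal L_p(\mathcal V)$ is an element $u$ of that space such that, for every $h\in D_p$,

$$
u_h(t)=u^0_h+\int_0^t\Big(Au_h+f_h+\sum_kh_kM_ku_h\Big)\,ds
\quad\text{in }\mathcal V'. \tag{4}
$$

We prove uniqueness in a wider class. A *local solution* is an element of any space $\mathcal L_{p'}(\mathcal V)$ which, for each $n$, satisfies (4) for all $h$ near $0$ in $\operatorname{span}(\mathfrak u_1,\dots,\mathfrak u_n)$. Every solution in the sense of [1], with any weights, is a local solution.

### Results

**Theorem 1 (the Lototsky–Rozovskii theorem, without hypothesis (2)).** *Assume (A) and (M). Let $Q$ be a weight sequence, let $r>0$, and let $u^0\in(\mathcal L)_{Q,-r}(H)$ and $f\in(\mathcal L)_{Q,-r}(\mathcal V')$. Define the weight sequence $Q^\circ$ by*
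$$
q_k^\circ=\max\{q_k^r,\ 2k(C_k+m_k)\}.
$$
*Then (1) has a solution $u\in(\mathcal L)_{Q^\circ,-1}(\mathcal V)$. It is the only local solution, and*
$$
\|u\|_{Q^\circ,-1}^2\le18\,C_A^2\big(\|u^0\|_{Q,-r}^2+\|f\|_{Q,-r}^2\big).
$$

The estimate printed in [1] has the larger norms $\|\cdot\|_{Q,r}$ on the right, so it follows from this one. Theorem 1 is a special case of the next statement.

**Theorem 2.** *Assume (A) and (M). Let $p$ be a positive sequence such that*

$$
\text{(i)}\quad \theta:=\Big(\sum_k\frac{C_k^2}{p_k^2}\Big)^{1/2}<1,
\qquad
\text{(ii)}\quad \sum_k\frac{\|M_kv\|_{\mathcal V'}^2}{p_k^2}<\infty\ \text{ for all }v\in\mathcal V.
$$

*For all $u^0\in\mathcal L_p(H)$ and $f\in\mathcal L_p(\mathcal V')$, equation (1) has a solution $u\in\mathcal L_p(\mathcal V)$. It is the only local solution, and*

$$
\|u\|_p\le\frac{C_A}{1-\theta}\big(\|u^0\|_p+\|f\|_p\big). \tag{5}
$$

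Condition (ii) serves only to make the sum in (4) converge in $\mathcal V'$. It holds automatically if all $p_k\ge1$ and $\sup_t\|M(t)\|<\infty$.

## 3. The proof

**Proof of Theorem 2.** Define $g$, and $Kw$ for $w\in\mathcal L_p(\mathcal V)$, by

$$
g_\alpha=S(u^0_\alpha,f_\alpha),
\qquad
(Kw)_\alpha=\sum_{k:\,\alpha_k\ge1}\sqrt{\alpha_k}\,B_kw_{\alpha-\varepsilon_k}.
$$

By (A), $\|g\|_p\le C_A(\|u^0\|_p+\|f\|_p)$.

*Step 1: $K$ is a contraction.* Since $\sum_k\alpha_k=|\alpha|$, Cauchy–Schwarz gives

$$
\|(Kw)_\alpha\|_{\mathcal V}^2\le|\alpha|\sum_{k:\,\alpha_k\ge1}C_k^2\,\|w_{\alpha-\varepsilon_k}\|_{\mathcal V}^2 .
$$

Divide by $|\alpha|!\,p^{2\alpha}$, sum over $\alpha$, and substitute $\alpha=\beta+\varepsilon_k$. Because $|\alpha|/|\alpha|!=1/|\beta|!$, we obtain

$$
\|Kw\|_p^2\le\sum_k\frac{C_k^2}{p_k^2}\sum_\beta\frac{\|w_\beta\|_{\mathcal V}^2}{|\beta|!\,p^{2\beta}}=\theta^2\|w\|_p^2 .
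$$

Thus $u=\sum_{n\ge0}K^ng$ is the unique element of $\mathcal L_p(\mathcal V)$ with $u=g+Ku$, and it satisfies (5).

*Step 2: the fixed point is a solution.* Let $w\in\mathcal L_p(\mathcal V)$ and $h\in D_p$. The same substitution gives

$$
(Kw)_h=\sum_k\sum_\beta h_k\frac{h^\beta}{\sqrt{\beta!}}\,B_kw_\beta=\sum_kh_kB_kw_h .
$$

The rearrangement is justified by (3) and the bound $\sum_kC_k|h_k|\le\theta$. By (ii) and Cauchy–Schwarz, $\sum_kh_kM_kw_h$ converges absolutely in $\mathcal V'$. Since $S$ is linear and bounded,

$$
(g+Kw)_h=S\Big(u^0_h,\ f_h+\sum_kh_kM_kw_h\Big).
$$

By the definition of $S$, therefore,

$$
w\text{ satisfies (4) at }h\quad\Longleftrightarrow\quad(w-g-Kw)_h=0. \tag{6}
$$

In particular, $u$ satisfies (4) for every $h\in D_p$.

*Step 3: uniqueness.* Let $w\in\mathcal L_{p'}(\mathcal V)$ be a local solution. Replacing each $p_k$ by $\max(p_k,p_k')$ preserves the hypotheses and the identity $u=g+Ku$. So we may assume $w\in\mathcal L_p(\mathcal V)$.

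For each $n$, restrict $(w-g-Kw)_h$ to $h\in\operatorname{span}(\mathfrak u_1,\dots,\mathfrak u_n)$. This is an absolutely convergent power series in $n$ variables, and by (6) it vanishes near $0$. Hence all its coefficients vanish. Since $n$ is arbitrary, $w=g+Kw$, and Step 1 gives $w=u$. ∎

**Proof of Theorem 1.** Apply Theorem 2 with $p=Q^\circ$. Both $\sum C_k^2/p_k^2$ and $\sum m_k^2/p_k^2$ are at most $\sum(2k)^{-2}=\pi^2/24<4/9$. So (i) and (ii) hold, and $(1-\theta)^{-1}<3$. Since $p_k\ge q_k^r$, we have $\|\cdot\|_p\le\|\cdot\|_{Q,-r}$. Squaring (5) gives the estimate. ∎

## 4. The threshold is sharp

This section is not needed for Theorems 1 and 2.

**Proposition 3.** *Let $(c_k)\in\ell_2$ be nonnegative, and let $p_k\ge1$ satisfy $\theta^2:=\sum c_k^2/p_k^2\ge1$. There is an equation (1), with $f=0$ and deterministic $u^0\in H$, that satisfies (A), (M) with $C_k=c_k$, and (ii), but whose solution is not in $\mathcal L_p(\mathcal V)$.*

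**Proof.** Take $H=L_2(0,\pi)$ and $V=H_0^1(0,\pi)$ with norm $\|v_x\|_H$. Put $A=\partial_x^2$ and $M_k=-c_k\partial_x^2$. Then (A) is the usual well-posedness of the heat equation, and (ii) holds because $(c_k)\in\ell_2$.

Let $e_j=\sqrt{2/\pi}\,\sin jx$. We have $B_k=c_kB$, where $B$ acts on the coefficient of $e_j$ by convolution in time with $j^2e^{-j^2t}$. Young's inequality gives $\|B\|\le1$, so (M) holds with $C_k=c_k$.

By Section 3, the solution exists in some weighted space and satisfies $u=g+Ku$. The only possibly nonzero coefficient of $g$ is $g_0=S(u^0,0)$. Induction on $|\alpha|$, followed by the multinomial theorem, gives

$$
u_\alpha=\frac{|\alpha|!}{\sqrt{\alpha!}}\,c^\alpha B^{|\alpha|}g_0,
\qquad
\|u\|_p^2=\sum_{n\ge0}\theta^{2n}\|B^ng_0\|_{\mathcal V}^2 .
$$

If $u^0=\sum a_je_j$, then
$$
(B^ng_0)(t)=\sum_ja_j\frac{(j^2t)^n}{n!}e^{-j^2t}e_j.
$$
Hence

$$
\|u\|_p^2=\sum_ja_j^2N_j,
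\qquad
N_j=\sum_{n\ge0}\theta^{2n}\int_0^{j^2T}\frac{s^{2n}}{(n!)^2}e^{-2s}\,ds .
$$

By monotone convergence,

$$
\lim_{j\to\infty}N_j=\frac12\sum_{n\ge0}\binom{2n}{n}\frac{\theta^{2n}}{4^n}\ge\frac12\sum_{n\ge0}\frac1{2n+1}=\infty .
$$

So some $(a_j)\in\ell_2$ makes $\sum a_j^2N_j$ infinite. ∎

## 5. Two remarks on the formulation

**Remark 1 (test functions).** In [1], equation (4) is required for "sufficiently small" $h$. This means that $\sum_k(q_k')^{2s}h_k^2<1$ for some $s>0$, where $Q'$ is the weight sequence of the solution. The exponent $s$ must be understood as one for which the pairings exist.

For example, the initial value $u^0=\sum_n2^n\sqrt{n!}\,\xi_{n\varepsilon_1}$ lies in $(\mathcal L)_{Q,-1}(\mathbb R)$ with $q_k=3k$. Its pairing $u_h^0=\sum_n(2h_1)^n$ diverges at $h=\frac34\mathfrak u_1$, although this $h$ satisfies the inequality for small $s$.

Our existence statement covers every admissible test function. The last sum in (3) is the squared norm of $\mathcal E_h$ as a functional on $\mathcal L_p(\mathbb R)$. Thus $D_p$ is exactly the set of $h$ for which $\mathcal E_h$ belongs to the dual space.

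**Remark 2 (rougher operators).** The proof uses only the individual operators $M_k$. It therefore also covers white noise in time, where $\sum_k\|M_k(t)v\|_{V'}^2$ may diverge.

The proof also uses no inner product on the space of forcing terms. That space may be any Banach space $Y$, continuously embedded in $L_1(0,T;V')$, such that (A) holds for $F\in Y$ and each $M_k$ maps $\mathcal V$ into $Y$. The statements and proofs are otherwise unchanged.
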